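\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\X}{\mathcal{X}_p}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf The fast $p$-Laplacian evolution equation.\\ Sharp rates of convergence in relative error\\ for solutions and their gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
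\maketitle

\begin{abstract}
We consider nonnegative solutions of $u_t=\Delta_pu$ in $\RN$, with $N\ge1$ and $\frac{2N}{N+1}<p<2$. Bonforte, Simonov and Stan identified the class $\X$ of data whose solutions converge to the Barenblatt solution uniformly in relative error. We find the optimal rate of this convergence, in the whole range of $p$ and for all data in $\X$.

After a fixed translation the relative error is $O(1/t)$, unless $N=1$ and $p=3/2$. In that case the optimal rate is $(\log t)/t$. In dimensions $N\ge2$ this proves the rates expected by Bonforte, Chlebicka and Simonov.

We also show that the solution eventually has a single critical point. If the Barenblatt solution is centred there, then the solution, its gradient and the Hessian of its pressure converge in relative error at the rate $1/t$, with no exceptional case and no symmetry assumption. The proofs rest on a two-sided estimate of Aronson--B\'enilan type.
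\end{abstract}

\noindent{\bf Keywords:} $p$-Laplacian; fast diffusion; Barenblatt solution; relative error; sharp rates; gradient estimates.

\tableofcontents

\section{Introduction and main results}

This paper concerns the large time behaviour of weak solutions to
\begin{equation}\label{CP}
\begin{cases}
u_t=\Delta_pu:=\dv(|\nabla u|^{p-2}\nabla u)&\text{in }\RN\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\RN,
\end{cases}
\end{equation}
where $0\le u_0\in L^1(\RN)$, $N\ge1$, and $p$ lies in the good fast diffusion range $p_c:=\frac{2N}{N+1}<p<2$. We set
\[
q=\frac{p}{p-1},\qquad \mu=q-2=\frac{2-p}{p-1},\qquad \beta=\frac1{p-N(2-p)},\qquad \alpha=N\beta,\qquad p_D=\frac{2N+1}{N+1}.
\]
Note that $\beta\ge1$ exactly when $p\le p_D$. The mass $M=\int u_0$ is conserved, and $u$ approaches the \emph{Barenblatt solution}
\begin{equation}\label{Bar}
\B(x,t;M)=\Big[b_1M^{-p\beta\mu}\,t^{\alpha\mu}+\tfrac{2-p}{p}\,\big(\tfrac\beta t\big)^{q-1}|x|^q\Big]^{-1/\mu},
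\end{equation}
where $b_1=b_1(N,p)$ is chosen so that $\B(\cdot,t;M)$ has mass $M$. Let $\X$ be the space of those $f\in L^1(\RN)$ for which
\[
\|f\|_{\X}:=\sup_{R>0}R^{\frac p{2-p}-N}\int_{|x|>R}|f|\,dx<\infty .
\]
Bonforte, Simonov and Stan \cite[Theorem 1.1]{BSS} proved that, for $u_0\ne0$, three properties are equivalent: $u_0\in\X$; the Global Harnack Principle, which traps $u$ between two Barenblatt solutions; and the convergence $u/\B\to1$, uniformly in $\RN$, as $t\to\infty$. Their theorem leads to the following questions.
\begin{equation}\tag{Q}\label{Q}
\begin{array}{c}
\textit{What is the exact speed of the convergence in relative error?}\\[1mm]
\textit{Does the gradient converge in the same sense when the datum has no symmetry?}
\end{array}
\end{equation}
We answer both for every datum in $\X$.

\subsection{Main result 1. The sharp rate of convergence in relative error}

The quantity $\|u_0\|_{\X}^{2-p}$ scales like a time, and the estimates are expressed in terms of it.

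\begin{theorem}[\bf Sharp rate]\label{thm.rate}
Let $N\ge1$ and $p_c<p<2$. There are constants $t_*\ge2$ and $C>0$, depending only on $N$ and $p$, with the following property. Let $u$ solve \eqref{CP} with $0\le u_0\in\X\setminus\{0\}$, and put
\[
M=\|u_0\|_{L^1(\RN)},\qquad T=\|u_0\|_{\X}^{2-p}.
\]
{\rm(i)} If $(N,p)\ne(1,\frac32)$, there is a point $x_\infty$ with $|x_\infty|\le C(M^{p-2}T)^\beta$ such that
\begin{equation}\label{rate}
\Big\|\frac{u(\cdot,t)}{\B(\cdot-x_\infty,t;M)}-1\Big\|_{L^\infty(\RN)}\le C\,\frac Tt\qquad\text{for all }t\ge t_*T.
\end{equation}
When $p\le p_D$ one can take $x_\infty=0$. In particular,
\begin{equation}\label{rate0}
\Big\|\frac{u(\cdot,t)}{\B(\cdot,t;M)}-1\Big\|_{L^\infty(\RN)}\le C\Big(\frac Tt\Big)^{\min\{1,\beta\}}\qquad\text{for all }t\ge t_*T.
\end{equation}
{\rm(ii)} If $(N,p)=(1,\frac32)$, the left-hand side of \eqref{rate0} is at most $C\,\frac Tt\log\frac tT$ for all $t\ge t_*T$.
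\end{theorem}

\begin{theorem}[\bf Optimality]\label{thm.opt}
{\rm(i)} For every $N\ge1$ and $p_c<p<2$ there is a datum $0\le u_0\in\X\setminus\{0\}$ such that
\[
\inf_{z\in\RN,\ s>0,\ M'>0}\Big\|\frac{u(\cdot,t)}{\B(\cdot-z,s;M')}-1\Big\|_{L^\infty(\RN)}\ge\frac1{2t+3}\qquad\text{for all }t>0 .
\]
{\rm(ii)} For $(N,p)=(1,\frac32)$ there is a datum $0\le u_0\in\X\setminus\{0\}$, of mass $M$, such that
\[
\liminf_{t\to\infty}\frac t{\log t}\,\Big\|\frac{u(\cdot,t)}{\B(\cdot-z,t;M)}-1\Big\|_{L^\infty(\R)}>0\qquad\text{for every }z\in\R .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[leftmargin=*]\itemsep0pt
\item The hypothesis cannot be weakened. If $u_0\notin\X$, the relative error is infinite at all times \cite[Proposition 5.1]{BSS}.
\item The dependence on $T$ in \eqref{rate} is optimal. For $u=\B(x,t+\tau;M)$ we have $T=c(N,p)\tau$, and the relative error is at least $\tau/t$. The solution $\B(x-z,t+1;M)$ with $z\ne0$ shows that the exponent in \eqref{rate0} is optimal. By Theorem \ref{thm.opt}\,(i), no choice of centre, mass and time shift improves on $1/t$, even if it depends on $t$.
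\item The constants come from compactness arguments and are not explicit. We also have no formula for $x_\infty$, since \eqref{CP} does not conserve the centre of mass.
\end{enumerate}
\end{remark}

\subsubsection{Comparison with earlier results}

Entropy methods give rates in integral norms; see Del Pino and Dolbeault \cite{DD} and Agueh, Blanchet and Carrillo \cite{ABC}. The strongest result in relative error that we know is due to Bonforte, Chlebicka and Simonov \cite[Theorem 1]{BCS}. For $N\ge3$, and for $N=2$ with $p\ne\frac32$, they obtain a rate $t^{-\sigma}$ for some $\sigma(N,p)>0$ by a constructive argument. For $p$ at or below a threshold $p_M\in(p_c,2)$ they also assume that $u_0$ lies between two Barenblatt profiles with the same centre and the same time. In \cite[Table 1]{BCS} the optimal rate is listed as unknown, and is expected to be $t^{-\beta}$ for $p\ge p_D$ and $t^{-1}$ for $p<p_D$. Estimate \eqref{rate0} proves these rates without the additional assumption, and \eqref{rate} is stronger when $p>p_D$. The expected formula is false for $N=1$ and $p=\frac32$, a case outside the scope of \cite{BCS}.

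For the fast diffusion equation $u_t=\Delta u^m$, the rate $1/t$ was proved by Carrillo and V\'azquez \cite{CV} for radial data, by Kim and McCann \cite{KM} in part of the range, and by Denzler, Koch and McCann \cite{DKM} in the whole good range. The proof in \cite{DKM} differentiates the flow at the Barenblatt profile in H\"older spaces. The $p$-Laplacian raises an additional difficulty: its diffusivity is infinite at the critical points of $u$, and their position depends on the solution.

\subsection{Main result 2. Gradients and pressure}

We define the \emph{pressure} of a solution, and the function that describes its shape, by
\[
P=\frac{u^{-\mu}}{\mu},\qquad\Psi(x)=\frac{|x|^q}{q}.
\]
The pressure of $\B$ is $(\beta/t)^{q-1}\Psi(x)$ plus a function of time, and its $p$-Laplacian is $\alpha/t$.

\begin{theorem}[\bf Sharp rates for the derivatives]\label{thm.grad}
Let $N\ge1$ and $p_c<p<2$, and let $u,M,T$ be as in Theorem \ref{thm.rate}. There are $t_*$ and $C$, depending only on $N$ and $p$, such that the following holds for $t\ge t_*T$. The pressure satisfies
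\begin{equation}\label{AB}
\Big\|\Delta_pP(\cdot,t)-\frac\alpha t\Big\|_{L^\infty(\RN)}\le C\,\frac T{t^2}.
\end{equation}
The function $u(\cdot,t)$ has exactly one critical point $\xi(t)$, and for all $x\ne\xi(t)$
\begin{gather}
\Big|\frac{u(x,t)}{\B(x-\xi(t),t;M)}-1\Big|+\frac{|\nabla u(x,t)-\nabla\B(x-\xi(t),t;M)|}{|\nabla\B(x-\xi(t),t;M)|}\le C\,\frac Tt,\label{C1}\\
\Big(1-C\frac Tt\Big)D^2\Psi(x-\xi(t))\le\Big(\frac t\beta\Big)^{q-1}D^2P(x,t)\le\Big(1+C\frac Tt\Big)D^2\Psi(x-\xi(t)).\label{C2}
\end{gather}
In particular $P(\cdot,t)$ is strictly convex, and so the superlevel sets of $u(\cdot,t)$ are convex.
\end{theorem}

\begin{remark}
\begin{enumerate}[leftmargin=*]\itemsep0pt
\item Convergence of the gradient in relative error was known for radial data. It is proved in \cite[Theorem 1.3]{BSS} for nonincreasing data with a pointwise bound on $\partial_ru_0$, and rates are given in \cite{BCS}. In general the centre has to be $\xi(t)$, because $\nabla\B$ vanishes at its centre.
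\item Conversely, if the second quotient in \eqref{C1} is bounded at one time, integration along rays gives $u(\cdot,t)\in\X$. Hence $u_0\in\X$ by \cite[Proposition 5.1]{BSS}. Convergence of the gradient is thus a further equivalent condition in \cite[Theorem 1.1]{BSS}.
\item The one-sided bound $\Delta_pP\le\alpha/t$ is the estimate of Esteban and V\'azquez \cite{EV}, modelled on that of Aronson and B\'enilan \cite{AB}. We use the differential identity behind it, but not the estimate itself.
\item Eventual concavity of the pressure was proved by Lee and V\'azquez \cite{LV} for the porous medium equation. For $p>2$, Lee, Petrosyan and V\'azquez \cite{LPV} obtained a concavity estimate away from the maximum point, and full concavity when $N=1$.
\end{enumerate}
\end{remark}

\subsection{Structure of the paper}

The argument follows the decay of $\ve(t)=\|\frac t\alpha\Delta_pP(\cdot,t)-1\|_\infty$, which does not depend on a choice of centre. Section \ref{sec.prel} recalls known facts and derives the equation for $\Delta_pP$. Section \ref{sec.ell} shows that $\ve(t)$ controls the relative distance of $\nabla P$ from the gradient of a translated Barenblatt pressure. In Section \ref{sec.qual} we prove that $\ve(t)\to0$. In Section \ref{sec.AB} a maximum principle gives, in integrated form, $(t\ve)'\le C\ve^{3/2}$, and Theorem \ref{thm.grad} follows. Section \ref{sec.centre} studies the motion of $\xi(t)$ and proves Theorem \ref{thm.rate}. Section \ref{sec.opt} contains the examples, and the Appendix a standard smoothing lemma.

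\section{Preliminaries}\label{sec.prel}

We write $\ba(\zeta)=|\zeta|^{p-2}\zeta$, whose inverse is $\nabla\Psi$, and $k(t)=(\beta/t)^{q-1}$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N$ and $p$, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Known results used in the proofs}

\noindent$\bullet$ \emph{Scaling.} If $u$ is a solution, so is $\lambda u(Lx,\theta t)$ whenever $\theta=\lambda^{p-2}L^p$. This replaces $M$ by $\lambda L^{-N}M$ and $T$ by $T/\theta$. It is therefore enough to prove Theorems \ref{thm.rate} and \ref{thm.grad} in the class
\[
\K=\{u\text{ solving \eqref{CP}}:\ u_0\ge0,\ \|u_0\|_{L^1}=\|u_0\|_{\X}=1\}.
\]
We abbreviate $\B(x,t)=\B(x,t;1)$ and $u^\lambda(x,t)=\lambda^\alpha u(\lambda^\beta x,\lambda t)$.

\smallskip
\noindent$\bullet$ \emph{Barenblatt solutions.} Formula \eqref{Bar} gives
\begin{equation}\label{Bprop}
\lambda\B(x,t;M)=\B(x,\lambda^{2-p}t;\lambda M),\qquad|t\,\partial_t\log\B|+|M\partial_M\log\B|\le C .
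\end{equation}
We also have
\begin{equation}\label{Btrans}
c\min\Big\{1,\frac{|z|}{t^\beta}\Big\}\le\Big\|\frac{\B(\cdot-z,t)}{\B(\cdot,t)}-1\Big\|_\infty\le C\,\frac{|z|}{t^\beta},
\end{equation}
the upper bound for $|z|\le Ct^\beta$ and the lower bound for all $z$. Indeed, for $t=1$ the function $\nabla\log\B$ is bounded, and the lower bound follows by taking $x=2z/|z|$ if $0<|z|\le1$ and $x=z$ otherwise. As $M\to\infty$, $\B$ increases to the function
\[
\U(x,t)=c_\infty\,t^{\frac1{2-p}}|x|^{-\frac p{2-p}},\qquad c_\infty=c_\infty(N,p).
\]
It solves the equation for $x\ne0$, and its pressure is $k(t)\Psi(x)$.

\smallskip
\noindent$\bullet$ \emph{Comparison and time derivative} \cite{DH,DiB}, \cite[Section 2]{BSS}. Nontrivial solutions are positive and bounded for $t>0$, conserve mass, and obey the comparison principle, also on subdomains. The quantity $\int(u-v)_+\,dx$ is nonincreasing in time for any two solutions. By \cite{BC},
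\begin{equation}\label{BC}
\|u_t(\cdot,t)\|_\infty\le\frac{2\|u(\cdot,s)\|_\infty}{(2-p)(t-s)}\qquad\text{for }t>s>0 .
\end{equation}

\noindent$\bullet$ \emph{Regularity.} A bounded local solution and its spatial gradient are H\"older continuous in $(x,t)$, with interior estimates depending on $\sup|u|$ \cite[Chapters IV, VIII, IX]{DiB}. Where $|\nabla u|$ lies between two positive constants, the equation is uniformly parabolic and all derivatives satisfy interior estimates \cite{LSU}. If $w$ and $\Delta_pw$ are bounded, then $w$ satisfies interior $C^{1,\gamma}$ estimates \cite{DiB83,Tol}.

\smallskip
\noindent$\bullet$ \emph{Global Harnack Principle} \cite[Theorems 3.1 and 3.2]{BSS}. There are $\tau_1\in(0,1)$, $\tau_2\ge0$ and $M_1,M_2>0$ such that every $u\in\K$ satisfies
\begin{equation}\label{GHP}
\B(x,t-\tau_1;M_1)\le u(x,t)\le\B(x,t+\tau_2;M_2)\qquad\text{for }x\in\RN,\ t\ge1 .
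\end{equation}
The constants in \cite{BSS} depend on the datum only through its two norms and a lower bound for its mass in a ball $B_{R_0}$. In $\K$ that mass is at least $\frac12$ when $R_0^{\frac p{2-p}-N}=2$. The constants can therefore be chosen to depend only on $N$ and $p$.

\smallskip
\noindent$\bullet$ \emph{Convergence in $L^1$} \cite[Theorem 4.2]{BSS}. Every solution of mass $M$ satisfies $\|u(\cdot,t)-\B(\cdot,t;M)\|_1\to0$ as $t\to\infty$.

\subsection{The equation for the $p$-Laplacian of the pressure}

Put $W=\ba(\nabla P)$ and $F=\dv W=\Delta_pP$. Since $\nabla u=-u^{q-1}\nabla P$, we have $\ba(\nabla u)=-uW$, and so
\begin{equation}\label{Peq}
u_t+\dv(uW)=0,\qquad F=-\frac{u_t}u+\frac{|\nabla u|^p}{u^2},\qquad P_t=\mu PF-|\nabla P|^p .
\end{equation}
These identities make sense at \emph{every} time $t>0$. Indeed, by \eqref{BC} and the continuity of $\nabla u$, the quotients
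\[
D_hu=\frac{u(\cdot,t+h)-u(\cdot,t)}h
\]
converge weakly-$*$ in $L^\infty$ to $\Delta_pu(\cdot,t)$, which we take as the definition of $u_t(\cdot,t)$. We set
\[
Z=\frac{tF}\alpha-1,\qquad Y=tZ,\qquad\ve(t)=\|Z(\cdot,t)\|_{L^\infty(\RN)} .
\]
The function $\ve$ associated with $u^\lambda$ is $\ve(\lambda t)$.

On the open set $\{\nabla u\ne0\}$ define
\[
A=D\ba(\nabla u)=\mu P\,D\ba(\nabla P),\qquad E=DW-\frac FN I,\qquad\LL f=f_t-u^{-2}\dv(u^2A\nabla f).
\]
The following identity is the one behind the estimate of \cite{EV}; see also \cite[Lemma 3.2]{WH} for a more general version.

\begin{lemma}\label{lem.id}
On $\{\nabla u\ne0\}$ we have
\begin{equation}\label{Yeq}
\LL Y=-Z^2-\frac p\alpha\,t^2\tr(E^2),\qquad|\LL P|\le C\big(P|F|+|\nabla P|^p\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $D\ba(\zeta)\zeta=(p-1)\ba(\zeta)$. Hence $A\nabla u=-(p-1)uW$ and $A\nabla P=(2-p)PW$. The first relation gives
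\[
\LL f=f_t-\dv(A\nabla f)+2(p-1)W\cdot\nabla f .
\]
The second, together with \eqref{Peq}, then gives the bound on $\LL P$. Next,
\[
W_t=D\ba(\nabla P)\nabla P_t=A\nabla F+(2-p)FW-p\,(DW)W .
\]
Take the divergence, and use $\dv((DW)W)=\tr((DW)^2)+W\cdot\nabla F$ and $\tr((DW)^2)=F^2/N+\tr(E^2)$. The result is
\[
\LL F=(2-p)F^2-p\tr((DW)^2)=-\frac{F^2}\alpha-p\tr(E^2).
\]
Since $Y=t^2F/\alpha-t$, the formula for $\LL Y$ follows.
\end{proof}

\section{A rigidity estimate for the $p$-Poisson equation}\label{sec.ell}

The function $\Psi$ solves $\Delta_p\Psi=N$. This section shows that it is stable in relative error, all the way to its critical point.

\begin{proposition}\label{prop.ell}
Let $N\ge1$ and $1<p<2$. There are $\ve_0,C>0$ with the following property. Suppose that $w\in C^1(\RN)$ satisfies
\[
\|\Delta_pw-N\|_{L^\infty(\RN)}\le\ve\le\ve_0,\qquad\limsup_{|x|\to\infty}\Big|\frac w\Psi-1\Big|\le\ve_0 .
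\]
Then $w$ has a unique critical point $\xi$, and
\begin{equation}\label{ell}
|\nabla w(x)-\nabla\Psi(x-\xi)|\le C\ve\,|x-\xi|^{q-1}\qquad\text{for all }x\in\RN .
\end{equation}
\end{proposition}

The proof is an improvement of flatness by compactness, in the manner of \cite{Caf,Sav}. We begin with one step of the iteration. The exponents $a_\ell$ that appear in it also occur in the linearization at the Sobolev extremals \cite{PV,Zh}.

\begin{lemma}\label{lem.flat}
Let $N\ge2$ and $1<p<2$. There are $\rho\in(0,\frac14)$, $K\ge1$ and $\delta_*\in(0,1)$ such that the following holds for $0<\delta\le\delta_*$. If $w\in C^1(B_1)$ satisfies $|w-\Psi|\le\delta$ and $|\Delta_pw-N|\le\delta_*\delta$ in $B_1$, then there are $z\in\RN$ and $d\in\R$ with $|z|+|d|\le K\delta$ and
\[
|w(z+x)-d-\Psi(x)|\le\tfrac12\delta\rho^q\qquad\text{for }|x|\le\rho .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The linearized equation.} Let $A_0=D\ba(\nabla\Psi)=r^{2-q}(I+(p-2)e\otimes e)$, where $x=re$ and $|e|=1$. Suppose that $g$ solves $\dv(A_0\nabla g)=0$ in $B_1\setminus\{0\}$, that $|g|\le1$, and that the mean of $g$ over $\partial B_r$ is a constant $d$. In polar coordinates the equation reads
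\[
(p-1)r^{1-N}\partial_r\big(r^{N+1-q}\partial_rg\big)+r^{-q}\Delta_{\mathbb S^{N-1}}g=0 .
\]
A spherical harmonic coefficient of degree $\ell\ge1$ is thus a combination of the powers $r^a$ with
\[
(p-1)\,a\,(a+N-q)=\ell(\ell+N-2).
\]
One root is negative, and is excluded because $g$ is bounded. The positive root $a_\ell$ increases with $\ell$, and
\[
a_1=q-1,\qquad a_2>q .
\]
The inequality holds because at $a=q$ the left-hand side equals $pN<2N$.

The part of $g$ of degree one therefore has the form $b\cdot\nabla\Psi$ with $b\in\RN$. By Parseval's identity on $\partial B_{3/4}$, the remainder $g-d-b\cdot\nabla\Psi$ has quadratic mean at most $Cr^{a_2}$ on $\partial B_r$ for $r\le\frac34$. The remainder solves the same equation, which is scale invariant and uniformly elliptic on annuli. Local boundedness gives a constant $K=K(N,p)\ge1$ such that
\begin{equation}\label{lin}
|b|+|d|\le K,\qquad|g-d-b\cdot\nabla\Psi|\le K|x|^{a_2}\quad\text{for }0<|x|\le\tfrac12 .
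\end{equation}
Fix $\rho\in(0,\frac14)$ with $K\rho^{a_2}\le\frac14\rho^q$.

\smallskip
\emph{Step 2. Compactness.} Suppose that, with these $\rho$ and $K$, the lemma fails for $\delta_*=1/n$ and every $n\ge2$. Let $w_n$ and $\delta_n\le1/n$ be counterexamples, and put $g_n=(w_n-\Psi)/\delta_n$. The $w_n$ are locally bounded in $C^{1,\gamma}$, so $w_n\to\Psi$ in $C^1_{\rm loc}(B_1)$. Away from the origin,
\[
\ba(\nabla w_n)-\ba(\nabla\Psi)=\delta_nA_n\nabla g_n,\qquad A_n=\int_0^1D\ba(\nabla\Psi+s\delta_n\nabla g_n)\,ds .
\]
On compact subsets of $B_1\setminus\{0\}$ the matrices $A_n$ are bounded in $C^\gamma$ and converge uniformly to $A_0$. Moreover $|\dv(A_n\nabla g_n)|\le1/n$. By linear $C^{1,\gamma}$ estimates \cite[Theorem 8.32]{GT}, a subsequence of $g_n$ converges in $C^1_{\rm loc}(B_1\setminus\{0\})$ to a solution $g$ of $\dv(A_0\nabla g)=0$ with $|g|\le1$. Also,
\[
\int_{\partial B_r}A_n\nabla g_n\cdot e=\frac1{\delta_n}\int_{B_r}(\Delta_pw_n-N)\longrightarrow0 .
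\]
Hence $\int_{\partial B_r}\partial_rg=0$, the spherical means of $g$ are constant, and \eqref{lin} applies.

\smallskip
\emph{Step 3. From the sphere to the ball.} Let $z_n=-\delta_nb$. Uniformly on $|x|=\rho$,
\[
\frac{w_n(z_n+x)-\delta_nd-\Psi(x)}{\delta_n}\longrightarrow g(x)-d-b\cdot\nabla\Psi(x).
\]
The numerator is therefore at most $\frac13\delta_n\rho^q$ in modulus on this sphere, for large $n$. Define $\lambda_\pm=1+o(\delta_n)$ by $N\lambda_\pm^{p-1}=N\mp\delta_n/n$. By the comparison principle, in $B_\rho$ the function $w_n(z_n+\cdot)$ lies between the two functions
\[
\delta_nd+\frac{\rho^q}q+\lambda_\pm\Big(\Psi-\frac{\rho^q}q\Big)\pm\frac13\delta_n\rho^q .
\]
So $w_n$ satisfies the conclusion for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.ell}]
If $N=1$, the function $\ba(w')$ is Lipschitz, with derivative in $[1-\ve,1+\ve]$. It has a unique zero $\xi$, and $\ba(w')=(x-\xi)(1+O(\ve))$. This is \eqref{ell}.

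Let $N\ge2$, and take $\ve_0\le\delta_*^2$. For all large $R$ we have $|w-\Psi|\le\ve_0R^q$ in $B_R$, because $q>2$. Put
\[
r_j=\rho^jR,\qquad\delta_j=\max\{2^{-j}\ve_0,\ \ve/\delta_*\}.
\]
Start from $z_0=0$, $d_0=0$, and apply Lemma \ref{lem.flat} repeatedly to $r_j^{-q}(w(z_j+r_j\,\cdot)-d_j)$. This produces $z_j$ and $d_j$ with
\[
|w-d_j-\Psi(\cdot-z_j)|\le\delta_jr_j^q\ \text{ in }B_{r_j}(z_j),\qquad|z_{j+1}-z_j|\le K\delta_jr_j,\qquad|d_{j+1}-d_j|\le K\delta_jr_j^q .
\]
Thus $z_j\to\xi$ and $d_j\to w(\xi)$ for some point $\xi$. If $\ve_0$ is small, then $|\xi-z_j|\le2K\delta_jr_j\le r_j/4$. It follows that
\begin{equation}\label{shell}
|w(x)-w(\xi)-\Psi(x-\xi)|\le C\delta_j|x-\xi|^q\qquad\text{for }\tfrac12r_{j+1}<|x-\xi|\le\tfrac12r_j .
\end{equation}
For small $\ve_0$ this makes $\xi$ the only minimum point of $w$ in $B_{R/2}(\xi)\supset B_{R/4}$. Since $w\to\infty$ at infinity, for large $R$ the point $\xi$ is the global minimum point, and does not depend on $R$. Fix $x$ and let $R\to\infty$ in \eqref{shell}. Then $j\to\infty$, and we obtain
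\[
|w(x)-w(\xi)-\Psi(x-\xi)|\le C\ve|x-\xi|^q\qquad\text{in }\RN .
\]

For $r>0$ let $w_r(y)=r^{-q}(w(\xi+ry)-w(\xi))$. These functions are bounded in $C^{1,\gamma}(B_3)$ and satisfy $|w_r-\Psi|\le C\ve$ in $B_4$. By interpolation, $\nabla w_r$ is close to $\nabla\Psi$ if $\ve_0$ is small. As in Step 2 above, on $\{\frac12<|y|<2\}$ the difference $w_r-\Psi$ then solves a uniformly elliptic linear equation with $C^\gamma$ coefficients and right-hand side bounded by $\ve$. Hence $|\nabla w_r-\nabla\Psi|\le C\ve$ on $|y|=1$, which is \eqref{ell}. If $C\ve_0<1$, there is no other critical point.
\end{proof}

\section{Large time behaviour of the pressure}\label{sec.qual}

The purpose of this section is the following qualitative statement.

\begin{proposition}\label{prop.qual}
As $t\to\infty$, we have $\ve(t)\to0$ uniformly for $u\in\K$.
\end{proposition}

We first check that the convergence proved in \cite{BSS} is uniform in $\K$.

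\begin{lemma}\label{lem.unif}
As $t\to\infty$, we have $\|u(\cdot,t)/\B(\cdot,t)-1\|_\infty\to0$ uniformly for $u\in\K$.
\end{lemma}

\begin{proof}
By \eqref{GHP} and interior regularity, $\{u(\cdot,2):u\in\K\}$ is precompact in $L^1(\RN)$. Cover it by finitely many small balls centred at its own elements. The $L^1$ contraction then shows that $\|u(\cdot,t)-\B(\cdot,t)\|_1\to0$ uniformly in $\K$. Equivalently, $u^\lambda(\cdot,1)\to\B(\cdot,1)$ in $L^1$ as $\lambda\to\infty$, uniformly in $\K$. These functions are equicontinuous, so the convergence is uniform on every ball $B_R$. For $|x|\ge R\ge1$, \eqref{GHP} and \eqref{Bar} give
\[
\Big|\frac{u^\lambda(x,1)}{\B(x,1)}-1\Big|\le C(\lambda^{-1}+R^{-q}).
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.qual}]
Take any sequence of elements of $\K$ and any $\lambda_n\to\infty$, and let $u_n$ be the corresponding rescaled solutions. We must show that $F_n(\cdot,1)\to\alpha$ in $L^\infty(\RN)$. By Lemma \ref{lem.unif}, $u_n/\B\to1$ uniformly on $\RN\times[\frac14,2]$. On $\RN\times[\frac12,\frac32]$ it follows that $\nabla u_n\to\nabla\B$ locally uniformly, and that $|\partial_tu_n|\le C$ by \eqref{BC}. Fix $\rho\in(0,\frac14)$.

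\smallskip
\emph{Step 1. Outside a small ball.} Let $R_n\ge\rho$ be arbitrary. The functions $R_n^{p/(2-p)}u_n(R_nx,t)$ are solutions, and the $p$-Laplacian of their pressure is $F_n(R_nx,t)$. Along a subsequence they converge uniformly on $\{\frac12\le|x|\le2\}\times[\frac14,2]$, either to a Barenblatt solution or to $\U$. The limit has no critical points in this set. By interior regularity the gradients converge locally uniformly, and then so do all derivatives. Since the $R_n$ are arbitrary,
\[
F_n\to\alpha/t\qquad\text{uniformly on }\{|x|\ge\rho\}\times[\tfrac12,\tfrac32].
\]
By \eqref{Peq}, also $\partial_tu_n\to\B_t$ uniformly on $\{\rho\le|x|\le2\rho\}\times[\frac12,\frac32]$.

\smallskip
\emph{Step 2. Inside the ball.} Let $\omega$ be the oscillation of $\B_t$ on $B_{2\rho}\times[1-\rho,1+\rho]$. For $0<h<\rho$ and either sign, put
\[
w=\big(\pm(D_hu_n-\B_t(0,1))-\omega-\rho\big)_+\qquad\text{on }B_{2\rho}\times[1-\rho,1].
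\]
By Step 1, for $n$ large independently of $h$, $w$ vanishes where $|x|\ge\rho$. Extend it by zero.

We have $\partial_tD_hu_n=\dv J_h$, where $J_h=D_h[\ba(\nabla u_n)]$. Since $p<2$ and the gradients are uniformly bounded in $B_1$, we have $J_h\cdot\nabla D_hu_n\ge c|\nabla D_hu_n|^2$ there. Testing with $\pm w^{2j-1}$ gives
\[
\frac d{dt}\int w^{2j}\,dx\le-2c\int|\nabla w^j|^2\,dx\qquad\text{for all }j\ge1 .
\]
Lemma \ref{lem.nash} and the bound $w\le C$ yield
\[
\|w(\cdot,1)\|_\infty\le C\rho^{-N/4}\|w(\cdot,1-\rho)\|_2\le C\rho^{N/4}.
\]
Letting $h\to0$, we get $|\partial_tu_n(\cdot,1)-\B_t(\cdot,1)|\le2\omega+\rho+C\rho^{N/4}$ a.e.\ in $B_{2\rho}$. By \eqref{Peq} and Step 1,
\[
\limsup_{n\to\infty}\|F_n(\cdot,1)-\alpha\|_\infty\le C(\omega+\rho+\rho^{N/4}).
\]
The right-hand side tends to zero with $\rho$, because $\B_t$ is continuous.
\end{proof}

By Lemma \ref{lem.unif} and Proposition \ref{prop.qual}, there is $t_1=t_1(N,p)\ge2$ such that Proposition \ref{prop.ell} applies to $w=P(\cdot,t)/k(t)$ for all $u\in\K$ and $t\ge t_1$. Note that $\Delta_pw=N(1+Z)$. Thus $u(\cdot,t)$ has a unique critical point $\xi(t)$. Writing $r=|x-\xi(t)|$ and $P_0(t)=\min P(\cdot,t)$, we have
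\begin{equation}\label{struct}
\begin{aligned}
|\nabla P-k(t)\nabla\Psi(x-\xi(t))|&\le C\ve(t)\,k(t)\,r^{q-1},\\
|P-P_0(t)-k(t)\Psi(x-\xi(t))|&\le C\ve(t)\,k(t)\,\Psi(x-\xi(t)).
\end{aligned}
\end{equation}
We take $t_1$ so large that $\ve(t)\le1$ and $C\ve(t)\le\frac12$ here. Then, for $t\ge t_1$,
\begin{equation}\label{rough}
|\nabla P|\asymp k\,r^{q-1},\qquad P-P_0\asymp k\,r^q,\qquad t|F|\le C,\qquad t|\nabla P|^p+t|P_t|\le CP .
\end{equation}
The curve $\Gamma=\{(\xi(t),t):t\ge t_1\}$ is closed, and by \eqref{GHP} it is bounded on bounded time intervals. For $t\ge t_1$ the solution is smooth off $\Gamma$. In particular $\ve$ is lower semicontinuous on $[t_1,\infty)$, hence measurable.

\section{The two-sided estimate: proof of Theorem \ref{thm.grad}}\label{sec.AB}

Throughout this section $u\in\K$. The main step is the following inequality.

\begin{proposition}\label{prop.max}
There is $C_1=C_1(N,p)$ such that
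\begin{equation}\label{gron}
t\,\ve(t)\le s\,\ve(s)+C_1\int_s^t\ve(\tau)^{3/2}\,d\tau\qquad\text{for }2t_1\le s\le t .
\end{equation}
\end{proposition}

Its proof needs estimates for second derivatives that hold up to $\Gamma$.

\begin{lemma}\label{lem.der}
For $t\ge2t_1$ and $r=|x-\xi(t)|>0$,
\[
|D^2P|\le Ck(t)\,r^{q-2},\qquad|\nabla P_t|\le\frac{CP}{t\,r},\qquad t|E|\le C\ve(t)^{3/4}.
\]
\end{lemma}

\begin{proof}
The statement, \eqref{struct} and \eqref{rough} are invariant under translations and under $u\mapsto u^\lambda$. We may thus assume that $t=1$, that $\xi(1)=0$, and that \eqref{struct} and \eqref{rough} hold on $[\frac12,1]$. Given $r>0$, define
\begin{equation}\label{tilde}
\theta=\frac{r^q}{P_0(1)+r^q}\in(0,1),\qquad\tilde P(y,\tau)=\frac{P(ry,1+\theta\tau)-P_0(1)}{r^q},\qquad-\tfrac12\le\tau\le0 .
\end{equation}
By \eqref{Peq},
\begin{equation}\label{tildeeq}
\tilde P_\tau=\mu\,(1-\theta+\theta\tilde P)\,\Delta_p\tilde P-\theta|\nabla\tilde P|^p .
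\end{equation}
From $|P_t|\le CP$ and the choice of $\theta$ we get $|\tilde P(y,\tau)-\tilde P(y,0)|\le C|\tau|$ for $|y|\le4$. Also $\tilde P(y,0)\asymp|y|^q$. Hence there is $\tau_0=\tau_0(N,p)\in(0,\frac12)$ such that, for $-\tau_0\le\tau\le0$, the function $\tilde P(\cdot,\tau)$ has a local minimum in $B_{1/8}$, and $\tilde P\asymp1$ for $\frac14\le|y|\le4$. This minimum is the only critical point, so \eqref{rough} gives $|\nabla\tilde P|\asymp1$ for $\frac14\le|y|\le4$.

Equation \eqref{tildeeq} is therefore uniformly parabolic there, uniformly in $\theta$. Every derivative of $\tilde P$ is bounded on
\[
\mathcal Q=\{\tfrac13\le|y|\le3\}\times[-\tfrac12\tau_0,0]
\]
by a constant depending only on $N$, $p$ and its order. Scaling back from $|y|=1$, $\tau=0$ gives the first two estimates.

For the third, let $g=\tilde P(\cdot,0)-k(1)\Psi$. On $\{\frac13\le|y|\le3\}$ we have $|g|\le C\ve(1)$ by \eqref{struct}, and so
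\[
\|g\|_{C^2}\le C\|g\|_{C^0}^{3/4}\|g\|_{C^8}^{1/4}\le C\ve(1)^{3/4}.
\]
The matrix $DW(ry,1)=D\ba(\nabla\tilde P)D^2\tilde P$ depends smoothly on $\nabla g$ and $D^2g$, and equals $\beta I$ when both vanish. Thus $|DW-\beta I|\le C\ve(1)^{3/4}$, and the same bound holds for the trace-free part $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.max}]
By \eqref{Yeq}, \eqref{rough} and Lemma \ref{lem.der}, there are $C_1$ and $K$, depending only on $N$ and $p$, such that
\begin{equation}\label{LY}
|\LL Y|\le C_1\ve(t)^{3/2},\qquad\LL(t^KP)\ge0\qquad\text{off }\Gamma,\text{ for }t\ge2t_1 .
\end{equation}
Fix $2t_1\le s<s'$, $\sigma\in\{-1,1\}$ and $\eta>0$. Let $\varphi(t)$ be the right-hand side of \eqref{gron}, and put
\[
G=\sigma Y-\varphi(t)-\eta\,t^KP\qquad\text{on }(\RN\times[s,s'])\setminus\Gamma .
\]
Then $\LL G\le0$ a.e.\ and $G(\cdot,s)<0$. Also $G<0$ for large $|x|$, because $Y$ is bounded and $P\to\infty$. It suffices to prove that $G\le0$, and then to let $\eta\to0$.

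The difficulty is that $\LL G\le0$ is known only off $\Gamma$. We show that $\Gamma$ carries no source, by comparing $G$ with an affine function of $u_t$. In the rest of the proof, constants may depend on $u,s,s',\eta$, but not on the parameters $\delta$ and $h$ below.

Let $\Phi(z)=z_+^3$ and $m(t)=\max u(\cdot,t)$. By \eqref{BC}, $m$ is Lipschitz on $[s,s']$. Choose a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For small $\delta>0$ set
\[
\chi_\delta=\chi\Big(\frac{m(t)-u}{\delta^q}\Big),\qquad\Sigma_\delta=\{\delta^q\le m-u\le2\delta^q,\ s\le t\le s'\}.
\]
By \eqref{rough}, $\chi_\delta(\cdot,t)$ is supported in a ball of radius $C\delta$, and equals $1$ near $\Gamma$. Its derivatives are supported in the compact set $\Sigma_\delta$, on which $r$ is comparable to $\delta$. By \eqref{rough} and Lemma \ref{lem.der}, on $\Sigma_\delta$ we have
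\begin{equation}\label{sizes}
\begin{gathered}
|\nabla u|\le C\delta^{q-1},\qquad|A|\le C\delta^{2-q},\qquad|D^2u|\le C\delta^{q-2},\qquad|u_t|\le C,\\
|\nabla u_t|\le C\delta^{-1},\qquad|\nabla\chi_\delta|\le C\delta^{-1},\qquad|\partial_t\chi_\delta|\le C\delta^{-q}.
\end{gathered}
\end{equation}
Fix $t'\in(s,s']$. For functions $v$ and $H$ define
\[
I(v,H)=\int_s^{t'}\!\!\int v^2\big(\Phi'(H)\,A\nabla H\cdot\nabla\chi_\delta-\Phi(H)\,\partial_t\chi_\delta\big)\,dx\,dt .
\]

\emph{Step 1. The estimate away from $\Gamma$.} Since $\Phi$ is convex and nondecreasing, and $\LL G\le0$, we have off $\Gamma$
\[
\partial_t\big(u^2\Phi(G)\big)-\dv\big(u^2\Phi'(G)A\nabla G\big)\le2uu_t\Phi(G)\le Cu^2\Phi(G).
\]
Multiplying by $1-\chi_\delta$ and integrating gives
\begin{equation}\label{outer}
\int u^2\Phi(G)(1-\chi_\delta)\,dx\Big|_{t=t'}\le C\int_s^{t'}\!\!\int u^2\Phi(G)\,dx\,dt+I(u,G).
\end{equation}

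\emph{Step 2. Freezing the coefficients on $\Gamma$.} Define
\[
G_0=b(t)u_t+d(t),\qquad b=-\frac{\sigma t^2}{\alpha m},\qquad d=-\sigma t-\varphi-\eta\,t^KP_0 .
\]
The functions $b$ and $d$ are Lipschitz. By \eqref{Peq},
\[
G-G_0=\frac{\sigma t^2}\alpha\Big[u_t\Big(\frac1m-\frac1u\Big)+\frac{|\nabla u|^p}{u^2}\Big]-\eta\,t^K(P-P_0).
\]
Since $(q-1)p=q$, \eqref{sizes} gives on $\Sigma_\delta$
\[
|G-G_0|\le C\delta^q,\qquad|\nabla(G-G_0)|\le C\delta^{q-1},\qquad|G_0|\le C,\qquad|\nabla G_0|\le C\delta^{-1}.
\]
Moreover $|u^2-m^2|\le C\delta^q$ there. The integrands of $I(u,G)$ and $I(m,G_0)$ are thus $O(\delta^{-q})$, and their difference is $O(1)$. As $|\Sigma_\delta|\le C\delta^N$,
\begin{equation}\label{freeze}
I(u,G)\le I(m,G_0)+C\delta^N .
\end{equation}

\emph{Step 3. The estimate across $\Gamma$.} For $0<h<1$ let $G_h=b\,D_hu+d$ and $J_h=D_h[\ba(\nabla u)]$. The functions $G_h$ are Lipschitz, and are bounded uniformly in $h$. The equation $\partial_tD_hu=\dv J_h$ holds across $\Gamma$, so
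\[
\partial_t\big(m^2\Phi(G_h)\big)=m^2\Phi'(G_h)\,b\,\dv J_h+O(1).
\]
Multiply by $\chi_\delta$ and integrate. The boundary terms in time and the $O(1)$ term contribute $O(\delta^N)$. Hence
\begin{multline*}
\int_s^{t'}\!\!\int m^2\big(\Phi'(G_h)\,b\,J_h\cdot\nabla\chi_\delta-\Phi(G_h)\,\partial_t\chi_\delta\big)\,dx\,dt\\
\le C\delta^N-\int_s^{t'}\!\!\int m^2b^2\,\Phi''(G_h)\,(J_h\cdot\nabla D_hu)\,\chi_\delta\,dx\,dt\le C\delta^N,
\end{multline*}
where the last step uses the monotonicity of $\ba$. The first integral involves only $\Sigma_\delta$, near which $u$ is smooth. There $G_h\to G_0$ and $bJ_h\to A\nabla G_0$ uniformly as $h\to0$. Thus $I(m,G_0)\le C\delta^N$.

\smallskip
\emph{Step 4. Conclusion.} Insert this bound and \eqref{freeze} into \eqref{outer}, and let $\delta\to0$. The bounded function $e(t)=\int u^2\Phi(G)\,dx$ satisfies $e(t')\le C\int_s^{t'}e\,dt$ for all $t'\in(s,s']$. By Gronwall's lemma $e\equiv0$, so $G\le0$.
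\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.grad}]
\emph{Proof of \eqref{AB}.} By Proposition \ref{prop.qual}, there is $t_2=t_2(N,p)\ge2t_1$ such that $C_1\ve(t)^{1/2}\le\frac16$ for $t\ge t_2$. By \eqref{gron}, the function $f(t)=t\ve(t)$ satisfies
\[
f(t)\le f(t_2)+\frac16\int_{t_2}^t\frac{f(\tau)}\tau\,d\tau .
\]
Gronwall's lemma gives $\ve(t)\le Ct^{-5/6}$. Then $\ve^{3/2}\le Ct^{-5/4}$ is integrable, and a second use of \eqref{gron} gives
\begin{equation}\label{eps}
\ve(t)\le C/t\qquad\text{for }t\ge t_2 .
\end{equation}
This is \eqref{AB}.

\smallskip
\emph{Proof of \eqref{C1}.} The function $P_0(t)+k(t)\Psi$ is the pressure of $\B(\cdot,t;M')$ for a unique $M'>0$. By \eqref{struct} and \eqref{eps},
\[
u(x,t)=\B(x-\xi(t),t;M')\,(1+O(1/t))\qquad\text{uniformly in }x .
\]
Integration in $x$ gives $M'=1+O(1/t)$, and by \eqref{Bprop} we may replace $M'$ by $1$. The estimate for the gradient then follows from \eqref{struct} and the identities $\nabla u=-u^{q-1}\nabla P$ and $\nabla\B=-\B^{q-1}k\nabla\Psi$.

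\smallskip
\emph{Proof of \eqref{C2}.} Let $t_0\ge2t_2$. As in Lemma \ref{lem.der}, rescale $t_0$ to $1$ and use the variables \eqref{tilde}. By \eqref{eps} and \eqref{LY}, the rescaled solution satisfies $|Y|+|\LL Y|\le C/t_0$ on the time interval $[\frac12,1]$. For $\tilde Y(y,\tau)=Y(ry,1+\theta\tau)$ we have
\[
\theta\,\LL Y=\tilde Y_\tau-\dv\big(\mu(1-\theta+\theta\tilde P)D\ba(\nabla\tilde P)\nabla\tilde Y\big)+2(p-1)\theta\,\ba(\nabla\tilde P)\cdot\nabla\tilde Y .
\]
On $\mathcal Q$ this operator is uniformly parabolic with bounded coefficients. The interior H\"older estimate \cite{LSU} gives $\|\tilde Y(\cdot,0)\|_{C^\gamma}\le C/t_0$ on $\{\frac12\le|y|\le2\}$.

Let $g=\tilde P(\cdot,0)-k(1)\Psi$ as before. The identity $\Delta_p\tilde P(\cdot,0)-\Delta_p(k(1)\Psi)=\alpha\tilde Y(\cdot,0)$ is a uniformly elliptic linear equation for $g$, with uniformly smooth coefficients. Since $|g|\le C/t_0$, the Schauder estimates give $|D^2g|\le C/t_0$ on $|y|=1$. The eigenvalues of $D^2\Psi$ are $1$ and $q-1$ on that sphere, so \eqref{C2} follows.

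Finally, take $t_*\ge2t_2$ so large that $C/t_*<1$. Then $P(\cdot,t)$ is of class $C^1$ and has positive definite Hessian except at one point. It is therefore strictly convex.
\end{proof}

\section{The motion of the centre: proof of Theorem \ref{thm.rate}}\label{sec.centre}

Let $u\in\K$. In view of \eqref{C1} and \eqref{Btrans}, we need to find a point $x_\infty$ with $|\xi(t)-x_\infty|\le Ct^{\beta-1}$.

\begin{lemma}\label{lem.dyadic}
If $t_*$ is large enough, then $|\xi(t_*)|\le C$, and
\begin{equation}\label{dyadic}
|\xi(t)-\xi(s)|\le Cs^{\beta-1}\qquad\text{for }t_*\le s\le t\le2s .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{C1}, $u(\cdot,s)$ lies between the functions $\lambda_\pm\B(\cdot-\xi(s),s)$, where $\lambda_\pm=1\pm C/s$. By \eqref{Bprop} and comparison, $u(\cdot,t)$ lies between the functions
\[
\B\big(\cdot-\xi(s),\ t-s+\lambda_\pm^{2-p}s;\ \lambda_\pm\big)=\B(\cdot-\xi(s),t)\,(1+O(1/s)).
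\]
Using \eqref{C1} at time $t$, we get $\B(\cdot-\xi(t),t)/\B(\cdot-\xi(s),t)=1+O(1/s)$. The lower bound in \eqref{Btrans} now gives \eqref{dyadic}. In the same way, Lemma \ref{lem.unif} and \eqref{C1} give $|\xi(t_*)|\le t_*^\beta$.
\end{proof}

When $\beta=1$, the bounds \eqref{dyadic} are not summable over dyadic intervals. The centre of mass is not conserved, but a different moment is almost conserved.

\begin{lemma}\label{lem.crit}
If $\beta=1$ and $N\ge2$, then $|\xi(t)|\le C$ for all $t\ge t_*$.
\end{lemma}

\begin{proof}
Here $\mu=1/N$ and $q-1=1+\mu$. Moreover $u$ and $\B$ decay like $|x|^{-2N-1}$, so they have finite moments of order $1+\mu$, because $N\ge2$. Lemma \ref{lem.dyadic} gives $|\xi(t)|\le C\log t$. By \eqref{struct} and \eqref{eps} we then have
\begin{equation}\label{Wx}
|tW-x|\le C\log t+\frac Ct\,|x-\xi(t)| .
\end{equation}
Since $D^2\Psi$ is homogeneous of degree $\mu\in(0,1)$, it is globally $\mu$-H\"older continuous. Hence
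\begin{equation}\label{taylor}
|\nabla\Psi(x+z)-\nabla\Psi(x)-D^2\Psi(x)z|\le C|z|^{1+\mu},\qquad D^2\Psi(x)x=(1+\mu)\nabla\Psi(x).
\end{equation}

Let $H(t)=\int u\,\nabla\Psi\,dx$. The first equation in \eqref{Peq} gives $H'=\int u\,D^2\Psi\,W\,dx$. In addition,
\[
\int u\,\nabla\Psi(W)\,dx=\int u\nabla P\,dx=-\frac1{1-\mu}\int\nabla(u^{1-\mu})\,dx=0 .
\]
In both computations the terms at infinity vanish, because $u$ has a finite moment of order $1+\mu$ and $|W|$ grows at most linearly. Apply \eqref{taylor} with $z=tW-x$, multiply by $u$ and integrate. Using \eqref{Wx} and \eqref{C1}, we obtain
\[
|tH'-\mu H|\le C\int u\,|tW-x|^{1+\mu}\,dx\le C(\log t)^{1+\mu}.
\]
So $(t^{-\mu}H)'$ is integrable on $[t_*,\infty)$, and $|H(t)|\le Ct^\mu$.

On the other hand, $\int\B\,\nabla\Psi\,dx=0$ and $\int\B\,D^2\Psi\,dx=\kappa\,t^\mu I$ with $\kappa=\kappa(N)>0$. By \eqref{C1} and \eqref{taylor},
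\[
H(t)=\int\B(x,t)\,\nabla\Psi(x+\xi(t))\,dx+O(t^\mu)=\kappa\,t^\mu\xi(t)+O\big((\log t)^{1+\mu}\big)+O(t^\mu).
\]
Therefore $|\xi(t)|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rate}]
We sum \eqref{dyadic} over dyadic intervals.

If $\beta<1$, then $\xi(t)$ has a limit $x_\infty$, with $|x_\infty|\le C$ and $|\xi(t)-x_\infty|\le Ct^{\beta-1}$. If $\beta>1$, then $|\xi(t)|\le Ct^{\beta-1}$, and we take $x_\infty=0$. By Lemma \ref{lem.crit}, the same choice works if $\beta=1$ and $N\ge2$. In these cases \eqref{rate} follows from \eqref{C1} and \eqref{Btrans}. One more use of \eqref{Btrans} gives \eqref{rate0}.

The remaining case is $\beta=1$ and $N=1$, that is, $(N,p)=(1,\frac32)$. There $|\xi(t)|\le C\log t$, which gives (ii). Scaling back from $\K$ restores $M$ and $T$.
\end{proof}

\section{Optimality of the rates: proof of Theorem \ref{thm.opt}}\label{sec.opt}

\subsection{Data with an oscillating tail}

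\begin{proof}[Proof of Theorem \ref{thm.opt}\,(i)]
Let $R_j=2^{j^2}$ for $j\ge0$. Set $u_0=\U(\cdot,2)$ on the annuli $\{R_j<|x|<R_{j+1}\}$ with $j$ even, and $u_0=0$ elsewhere. Then $u_0$ is bounded and belongs to $\X$. Put
\[
r_j=\sqrt{R_jR_{j+1}},\qquad\rho_j=R_j/r_j\to0,\qquad u_j(x,t)=r_j^{\frac p{2-p}}u(r_jx,t),\qquad\Omega=\{1<|x|<2\}.
\]
Each $u_j$ is a solution. Fix $t>0$.

\emph{Even $j$.} Here $u_j(\cdot,0)=\U(\cdot,2)$ for $\rho_j<|x|<1/\rho_j$. For every $M'$ we thus have $\int(\B(\cdot,2;M')-u_j(\cdot,0))_+\to0$. Apply the $L^1$ contraction, and then let $M'\to\infty$:
\begin{equation}\label{even}
\int_\Omega\big(\U(\cdot,t+2)-u_j(\cdot,t)\big)_+\,dx\longrightarrow0 .
\end{equation}

\emph{Odd $j$.} Now $u_j(\cdot,0)$ is the sum of a bounded function supported in $\overline{B_{\rho_j}}$ and a function whose $L^1$ norm tends to zero. Let $v_j$ be the solution whose datum is the first of these. Put
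\[
s=t+1,\qquad\varrho(s)=\rho_js^{\alpha\mu},\qquad\hat P=\frac{k(s)}q\,(|x|-\varrho(s))^q .
\]
For $|x|>\varrho$ we have $\Delta_p\hat P=\frac\beta s\big(N-(N-1)\frac\varrho{|x|}\big)$, and therefore
\[
\hat P_t-\mu\hat P\Delta_p\hat P+|\nabla\hat P|^p\le k\,(|x|-\varrho)^{q-1}\Big(-\varrho'+\frac{\mu\beta(N-1)}{q\,s}\,\varrho\Big)\le0 .
\]
So $(\mu\hat P)^{-1/\mu}$ is a supersolution in $\{|x|>\varrho\}$ that is infinite on the lateral boundary, and it lies above $v_j$. At the fixed time $t$ it converges to $\U(\cdot,t+1)$ uniformly on $\Omega$. By the $L^1$ contraction,
\begin{equation}\label{odd}
\int_\Omega\big(u_j(\cdot,t)-\U(\cdot,t+1)\big)_+\,dx\longrightarrow0 .
\end{equation}

Suppose that $|u(\cdot,t)/\B(\cdot-z,s';M')-1|\le\delta<1$ for some $z,s',M'$. The rescalings of $\B(\cdot-z,s';M')$ converge to $\U(\cdot,s')$ uniformly on $\Omega$. By \eqref{even} and \eqref{odd},
\[
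(1+\delta)\,\U(\cdot,s')\ge\U(\cdot,t+2),\qquad(1-\delta)\,\U(\cdot,s')\le\U(\cdot,t+1).
\]
Since $\frac1{2-p}>1$, this gives $\frac{1+\delta}{1-\delta}\ge\frac{t+2}{t+1}$, that is, $\delta\ge\frac1{2t+3}$.
\end{proof}

\subsection{The logarithmic drift for $N=1$ and $p=3/2$}

In this case $q=3$, $\mu=\beta=1$, $P=1/u$ and $\U=3t^2|x|^{-3}$. We give the two tails different time shifts, and show that the median of the solution then escapes to infinity. The proof uses the classical change to mass coordinates.

\begin{proof}[Proof of Theorem \ref{thm.opt}\,(ii)]
Let $\tau_+=5$ and $\tau_-=1$, and define $u_0(x)=\min\{1,\U(x,\tau_\pm)\}$ for $\pm x>0$. This datum belongs to $\X$. Let $M$ be its mass.

\smallskip
\emph{Step 1. The tails.} Choose $M'$ with $\B(0,1;M')\le1$. By comparison, $u\ge\B(\cdot,t+1;M')$ on $\R$. In particular $u(0,t)\ge\B(0,t+5;M')$. Comparison on each half-line now gives
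\[
\B(x,t+\tau_\pm;M')\le u(x,t)\le\U(x,t+\tau_\pm)\qquad\text{for }\pm x>0 .
\]
Thus $|x|^3u(x,t)\to3(t+\tau_\pm)^2$ as $x\to\pm\infty$, locally uniformly in $t$.

\smallskip
\emph{Step 2. Mass coordinates.} Let $V(y)=\B(y,1;M)=(b+|y|^3/3)^{-1}$, where $b>0$. Define $X(y,t)$ by
\[
\int_{-\infty}^{X(y,t)}u(x,t)\,dx=\int_{-\infty}^yV(y')\,dy' .
\]
For $t>0$ the function $u_x$ is uniformly continuous and tends to zero at infinity, so $\partial_t\int_{-\infty}^xu=\ba(u_x)=-uW$. Hence $X$ is $C^1$ in $(y,t)$ and $C^2$ in $y$, with
\[
X_t=W(X,t),\qquad X_y=V\,P(X,t)>0 .
\]
Since $|W|W=P_x$ and $(1/V)'=|y|y$, we obtain
\begin{equation}\label{Xeq}
|X_t|X_t=|y|y+\frac{X_{yy}}{VX_y}.
\end{equation}
By Step 1, $X(y,t)/y\to t+\tau_\pm$ as $y\to\pm\infty$, locally uniformly in $t$.

\smallskip
\emph{Step 3. A drifting subsolution.} For $t\ge1$ let
\[
\underline X(y,t)=(t+3)y+\int_0^y\arctan y'\,dy'+\kappa\log t-K .
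\]
Then $0<\underline X_y\le6t$ and $\underline X_{yy}=1/(1+y^2)$. For small $\kappa>0$ and some $c>0$ it follows that
\[
|\underline X_t|\underline X_t-|y|y\le\frac{2\kappa|y|}t+\frac{\kappa^2}{t^2}<c\,\frac{1+|y|}t\le\frac{\underline X_{yy}}{V\underline X_y}.
\]
As $|y|\to\infty$ we have $X-\underline X=(2-\frac\pi2+o(1))|y|\to\infty$, locally uniformly in $t$. Choose $K$ so that $X>\underline X$ at $t=1$. At a first contact point we would have $X_t\le\underline X_t$, $X_y=\underline X_y$ and $X_{yy}\ge\underline X_{yy}$. This contradicts \eqref{Xeq} and the strict inequality above. Therefore
\[
X(0,t)\ge\kappa\log t-K\qquad\text{for all }t\ge1 .
\]

\emph{Step 4. Conclusion.} Fix $z\in\R$, and suppose that $|u(\cdot,t)/\B(\cdot-z,t;M)-1|\le\delta<1$. Since $\B(x,t;M)=t^{-1}V(x/t)$, for large $t$ we have
\[
\frac M2=\int_{-\infty}^{X(0,t)}u\,dx\ge(1-\delta)\int_{-\infty}^{(X(0,t)-z)/t}V\,dy\ge(1-\delta)\Big(\frac M2+c\,\frac{\log t}t\Big).
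\]
Hence $\delta\ge c'(\log t)/t$ for some $c'>0$.
\end{proof}

\section{Appendix}

The following smoothing estimate goes back to Nash; we follow the argument of Fabes and Stroock \cite{FS}. It uses no upper bound on the diffusivity.

\begin{lemma}\label{lem.nash}
Let $w\ge0$ be a Lipschitz function with compact support in $\RN\times[0,\sigma]$. Suppose that for some $c_0>0$
\[
\frac d{dt}\int w^{2j}\,dx\le-c_0\int|\nabla w^j|^2\,dx\qquad\text{for }j=1,2,4,\dots
\]
Then $\|w(\cdot,\sigma)\|_\infty\le C(N,c_0)\,\sigma^{-N/4}\|w(\cdot,0)\|_2$.
\end{lemma}

\begin{proof}
Let $j=2^i$ with $i\ge1$. By hypothesis $\|w(\cdot,t)\|_j$ is nonincreasing. Apply Nash's inequality $\|f\|_2^{2+4/N}\le C\|\nabla f\|_2^2\|f\|_1^{4/N}$ to $f=w^j$. It shows that, after any time $t$, the function $y=\int w^{2j}\,dx$ satisfies $y'\le-c\,y^{1+2/N}\|w(\cdot,t)\|_j^{-4j/N}$. Hence
\[
\|w(\cdot,t+\theta)\|_{2j}\le\big(C\theta^{-N/2}\big)^{\frac1{2j}}\|w(\cdot,t)\|_j .
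\]
Use this successively for $i=1,2,\dots$ with $\theta=2^{-i}\sigma$. The product of the constants converges to $C\sigma^{-N/4}$.
\end{proof}

\end{document}
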